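\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{slashed}
\usepackage{cite}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\N}{\mathcal{N}}
\begin{document}

\begin{center}
{\Large\bf Leading order $\theta_{13}$, exact neutrino sum rules and\\[4pt]
charged lepton flavor violation in warped A$_4$ models}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Warped A$_4$ models have obtained $\theta_{13}$ either from cross-brane interactions, which induce tree level $\mu\to e$ transitions, or from a large higher order operator on the UV brane. By itself the second option gives $\sin^2\theta_{12}=0.341$, which is $5.8\sigma$ above the JUNO measurement. None of its sum rules survives order one flavor breaking on the IR brane.

We show that neither mechanism is needed. With a complex UV flavon in a different vacuum, $\theta_{13}$ appears at leading order and the neutrino mass matrix obeys two sum rules. At tree level they hold for the full Kaluza-Klein tower and to all orders in the Higgs and IR flavon VEVs. If the UV brane conserves CP, four real parameters determine all nine neutrino observables. For normal ordering we find $\delta=\pi$, $\sin^2\theta_{23}=0.50\pm0.04$, $m_1=(4.6\pm0.5)$\,meV and $m_{\beta\beta}=(1.3\pm0.2)$\,meV, with all six oscillation parameters inside their NuFit~7.0 $1\sigma$ ranges. Flavor violating $Z$ couplings, including those from brane kinetic terms, are of second order in a ratio of scales that can be lowered without changing $\theta_{13}$.
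\end{abstract}

\section{Introduction}

Models with a bulk A$_4$ symmetry \cite{A4} in warped geometry \cite{RS} were constructed in \cite{Csaki,delAguila,KP}. They trace the charged lepton hierarchy to wave function overlaps, and lepton mixing to the mismatch between two flavon VEVs. The IR flavon $\Phi$ preserves a $Z_3$ subgroup and the UV flavon $\chi$ preserves a $Z_2$ subgroup. The leading order mixing is then tribimaximal, with $\theta_{13}=0$.

Kadosh \cite{Kadosh} studied two ways of reaching $\theta_{13}\approx9^\circ$ in this RS-A$_4$ setup. In the first, the flavons propagate in the bulk and generate ``cross-brane'' operators. About $10\%$ of a random sample of couplings reproduced the mixing angles within the $3\sigma$ ranges of the time. The price is a $Z\mu e$ coupling, estimated at $9\times10^{-8}$, close to the experimental limit. In the second, the flavons are confined to the branes and the tree level $Z$ couplings were found to be flavor diagonal. There $\theta_{13}$ comes from the operator $\chi^2\bar\nu_R^c\nu_R$, with a coefficient between 5 and about 10, and is correlated with $\theta_{23}$.

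The brane localized version faces three difficulties. First, with a universal Dirac mass its $Z_2$ symmetry implies the trimaximal (TM$_2$) relation $\sin^2\theta_{12}=1/(3\cos^2\theta_{13})=0.341$, while JUNO finds $0.3036\pm0.0064$ \cite{JUNO}. Second, the IR brane operators that could repair $\theta_{12}$ are free parameters, so they also remove the prediction. Third, kinetic terms on the UV brane reintroduce charged lepton flavor violation (cLFV), as Hagedorn and Serone showed in a related model \cite{HS1}. Here they are linear in $\langle\chi\rangle$, which cannot be small if the $\chi^2$ operator is to generate $\theta_{13}$.

Other warped models obtain $\theta_{13}$ at leading order from larger groups. Those based on $\Delta(96)$, $\Delta(384)$ \cite{HS2} and $\Delta(27)$ \cite{Chen1} again give TM$_2$. The $T'$ model of \cite{Chen2} gives the TM$_1$ value $\sin^2\theta_{12}=0.318$, which is $2.3\sigma$ above JUNO, as does the very economical 4D model of \cite{King}. The status of both patterns after the first JUNO data is discussed in \cite{Zhang}. Such relations also require control over the IR brane: in \cite{HS1} the IR breaking felt by neutrinos must stay below $3$--$4\%$, unless an additional symmetry is imposed. Recent work on cLFV in composite models \cite{DiLecce} finds new protection mechanisms, but does not address neutrino mixing.

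In this paper we let the IR breaking be of order one and look for predictions that are insensitive to it. We find a vacuum of the RS-A$_4$ setup that gives two such sum rules, Eq.~(\ref{rules}), and reproduces present data with four real parameters. It avoids all three difficulties. To our knowledge these sum rules and their consequences are new, but several ingredients are known. Ratios of mass matrix elements that are invariant under flavor diagonal rescalings were studied as renormalization group invariants in \cite{RGinv}, and the textures of \cite{Lavoura,Scaling} are earlier conditions that are stable under running. The vacuum direction we use occurs in A$_4$ Higgs potentials \cite{Degee} and at modular fixed points \cite{Fixed}. The $Z_3$ selection rule for cLFV is lepton triality \cite{Triality}, and it is also at work in \cite{Csaki,delAguila,HS1}.

Sec.~\ref{model} defines the model and determines its vacuum. In Sec.~\ref{nu} we derive the sum rules, solve them and compare with the global fit \cite{NuFit}. Sec.~\ref{clfv} treats the anomalous $Z$ couplings, and Sec.~\ref{concl} contains our conclusions. All numbers are direct evaluations of the closed formulas in the text.

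\section{The RS-A$_4$ model with a complex UV flavon}\label{model}

We work in a slice of $AdS_5$ with curvature $k$, UV cutoff $\Lambda$ and custodial gauge symmetry \cite{Custodial}. The fermions have the boundary conditions of \cite{Csaki}. Under $\big(SU(2)_L\times SU(2)_R\times U(1)_{B-L}\big)\times{\rm A}_4$ the fields transform as
\begin{equation}
\begin{gathered}
\ell_L\sim(2,1,-1)({\bf3}),\qquad \nu_R\sim(1,2,-1)({\bf3}),\qquad
e_R,\mu_R,\tau_R\sim(1,2,-1)({\bf1}',{\bf1}'',{\bf1}),\\
H\sim(2,2,0)({\bf1}),\qquad \Phi\sim(1,1,0)({\bf3}),\qquad\chi\sim(1,1,0)({\bf3}).
\end{gathered}\label{fields}
\end{equation}
The scalars $H$ and $\Phi$ live on the IR brane and $\chi$ lives on the UV brane. The bulk action contains kinetic terms, bulk masses and gauge couplings. The three singlets are cyclically permuted with respect to \cite{Kadosh}, which is only a different ordering of their bulk masses. We do not discuss quarks.

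The auxiliary $Z_2$ of \cite{Csaki,Kadosh}, under which $\ell_L$ and $\nu_R$ are odd, is kept in the bulk and on the UV brane. It forbids UV mass mixing between the charged singlets and the custodial partners of $\nu_R$. On the IR brane we do not need it, and we allow every gauge and A$_4$ invariant operator.

We use the basis
\begin{equation}
T={\rm diag}(1,\omega,\omega^2),\qquad
S=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix},\qquad\omega=e^{2\pi i/3},
\end{equation}
and label triplet components by their $T$ charge $i=0,1,2$. The flavors $(e,\mu,\tau)$ have charges $(1,2,0)$. The IR vacuum is the usual one, $\langle\Phi\rangle\propto(1,0,0)$ in this basis, and preserves the $Z_3$ generated by $T$. The singlet contractions and the cubic invariant are
\begin{equation}
(ab)_k=\sum_{i+j\equiv k\ ({\rm mod}\ 3)}a_ib_j,\qquad C(a)=a_0^3+a_1^3+a_2^3-3a_0a_1a_2 .
\end{equation}

We take $\chi$ to be complex, with charge $-2$ under a global lepton number. This symmetry is broken only softly, by two UV brane parameters $M_0$ and $\mu_\chi$. Let $n$ be the UV boundary value of the right handed neutrino, normalized as a 4D fermion. The leading UV terms are
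\begin{align}
-\mathcal L_{UV}&=\tfrac12M_0(nn)_0+y\left[\chi_0(n_0^2-n_1n_2)+\chi_1(n_1^2-n_0n_2)+\chi_2(n_2^2-n_0n_1)\right]+{\rm h.c.}+V,\label{LUV}\\
V&=-m_\chi^2\,\chi^\dagger\chi+\lambda(\chi^\dagger\chi)^2+\sum_{k=0}^2\lambda_k|(\chi\chi)_k|^2-\mu_\chi\left[C(\chi)+{\rm c.c.}\right].\label{V}
\end{align}
The quartic part is the most general one, because the symmetric square of a triplet has four inequivalent irreducible components. We can choose $\mu_\chi>0$ by rephasing $\chi$. If the UV brane conserves CP, acting as complex conjugation in this basis, $M_0$ and $y$ are real as well.

Consider the open region $m_\chi^2>0$, $\lambda_{0,1}>0$, $-\lambda<\lambda_2<0$. In the variables $x_j=\sum_i\omega^{ij}\chi_i/\sqrt3$, which diagonalize $S$,
\begin{equation}
\chi^\dagger\chi=\sum_j|x_j|^2,\qquad(\chi\chi)_k=\sum_j\omega^{-jk}x_j^2,\qquad C(\chi)=3\sqrt3\,x_0x_1x_2 .
\end{equation}
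At fixed $\chi^\dagger\chi=v_\chi^2$, the triangle inequality gives $|(\chi\chi)_2|\le v_\chi^2$, and the inequality of arithmetic and geometric means gives $|C|\le v_\chi^3$. The configuration
\begin{equation}
\langle\chi\rangle=\frac{v_\chi}{3}\,(2,-1,2)\label{vev}
\end{equation}
has $(\chi\chi)_0=(\chi\chi)_1=0$, $(\chi\chi)_2=v_\chi^2$ and $C=v_\chi^3$. It minimizes each direction dependent term of $V$ separately, so it is a global minimum once $v_\chi$ minimizes the radial potential.

The conditions $(\chi\chi)_0=(\chi\chi)_1=0$ force $x_j\propto\pm\omega^j$, and $C=v_\chi^3$ then leaves twelve minima. They form one A$_4$ orbit, which splits into four classes under the $Z_3$ preserved by $\Phi$. Since the flavons live on different branes, these classes are degenerate at tree level, and Eq.~(\ref{vev}) is our choice among them. In the basis of \cite{Kadosh} it is proportional to $(1,-\omega,-\omega^2)$ and replaces $(0,1,0)$.

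Inserting Eq.~(\ref{vev}) in Eq.~(\ref{LUV}) and ordering the rows as $(e,\mu,\tau)$, we obtain the Majorana matrix
\begin{equation}
M=-\frac{yv_\chi}{3}\,\hat M,\qquad
\hat M=\begin{pmatrix}2&u&2\\u&-4&-1\\2&-1&u-6\end{pmatrix},\qquad u=2-\frac{3M_0}{yv_\chi},\label{Mhat}
\end{equation}
with $\det\hat M=54-(u-2)^3$. We assume $|M_0|,\mu_\chi\lesssim v_\chi$ and define $\eta=v_\chi/\Lambda$. No single factor of $\chi$, $M_0$ or $\mu_\chi$ is neutral under lepton number. Higher order operators on the UV brane are therefore of relative order $\eta^2$.

\section{The neutrino sector -- Exact sum rules and $\theta_{13}$}\label{nu}

We first obtain the light neutrino mass matrix without truncating the Kaluza-Klein (KK) tower. Following the holographic method \cite{Holo}, we fix the UV boundary values $l_\alpha$ and $n_\alpha$ of the left and right handed neutrinos. We then solve the field equations in the background $\langle H\rangle$, $\langle\Phi\rangle$.

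Away from the UV brane both $U(1)_{B-L}$ and $Z_3$ are unbroken. The first allows only bilinears $\bar\psi_\alpha\psi'_\beta$. The second requires $\alpha=\beta$, since the three flavors have different $Z_3$ charges. The quadratic action thus splits into three independent one-flavor problems. This includes the custodial partners, the IR kinetic terms and any number of $\Phi$ insertions. The charged lepton mass matrix is diagonal, and the neutral boundary Lagrangian is
\begin{equation}
\mathcal L=\sum_\alpha\left[K_\alpha(p^2)\,\bar l_\alpha\slashed p\,l_\alpha+\Pi_\alpha(p^2)\,\bar n_\alpha\slashed p\,n_\alpha-\big(D_\alpha(p^2)\,\bar l_\alpha n_\alpha+{\rm h.c.}\big)\right]-\tfrac12\big(\overline{n^c}Mn+{\rm h.c.}\big).\label{bdry}
\end{equation}
The form factors contain all KK modes and all powers of the IR VEVs. They vary on the KK scale $M_{KK}$.

At $p\sim m_\nu$ we can set $p^2=0$ in the form factors and neglect the kinetic term of $n$. The relative errors are $m_\nu^2/M_{KK}^2$ and $m_\nu/M_R$, where $M_R\sim M/\Pi(0)$ is the heavy Majorana scale. Eliminating $n$ and normalizing $l$ gives
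\begin{equation}
m_\nu=-d\,M^{-1}d,\qquad (m_\nu^{-1})_{\alpha\beta}=\frac{yv_\chi}{3}\,\frac{\hat M_{\alpha\beta}}{d_\alpha d_\beta},\qquad d_\alpha=\frac{D_\alpha(0)}{\sqrt{K_\alpha(0)}},\label{seesaw}
\end{equation}
where $d={\rm diag}(d_e,d_\mu,d_\tau)$. The bulk and the IR brane enter only through these three numbers.

Let $\N$ be any multiple of $m_\nu^{-1}$. The $d_\alpha$ cancel in every ratio in which each flavor index occurs equally often in the numerator and the denominator. In particular, Eq.~(\ref{Mhat}) gives two expressions for $u$,
\begin{equation}
u=-\frac{\N_{e\mu}\N_{e\tau}}{\N_{ee}\N_{\mu\tau}}=6+\frac{2\N_{ee}\N_{\tau\tau}}{\N_{e\tau}^2},\label{u}
\end{equation}
and a third ratio that does not depend on $u$. We arrive at the sum rules
\begin{equation}
\boxed{\;I_1\equiv-\frac{\N_{\mu\mu}\N_{e\tau}^2}{\N_{ee}\N_{\mu\tau}^2}=8,\qquad
I_2\equiv-\frac{\N_{e\mu}\N_{e\tau}}{\N_{ee}\N_{\mu\tau}}-\frac{2\N_{ee}\N_{\tau\tau}}{\N_{e\tau}^2}=6.\;}\label{rules}
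\end{equation}
They hold for complex $u$ and $d_\alpha$, and they exhaust the content of Eq.~(\ref{seesaw}). Indeed, given a symmetric $\N$ that obeys them, define $u$ by Eq.~(\ref{u}) and set $E_e^2=\N_{ee}/2$, $E_\tau=\N_{e\tau}/(2E_e)$ and $E_\mu=-\N_{\mu\tau}/E_\tau$. Then $\N_{\alpha\beta}=E_\alpha\hat M_{\alpha\beta}E_\beta$.

The $Z_2$ preserving vacuum has no such rule once the $\chi^2$ operators are included. There $M$ is a general symmetric matrix commuting with $S$, that is, one with equal row sums. By Sinkhorn's theorem \cite{Sinkhorn}, every symmetric matrix with positive entries equals $d^{-1}Md^{-1}$ for some positive diagonal $d$ and some $M$ of this type. These matrices fill an open set of real symmetric matrices. Hence no nonzero polynomial in the entries of $m_\nu^{-1}$ vanishes for all values of the couplings.

\subsection{Signs and the Dirac phase for a CP conserving UV brane}\label{branch}

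From now on $u$ is real. The phases of the $d_\alpha$ can be absorbed in the lepton fields, so $m_\nu$ is real whatever the IR phases are. It depends on four real parameters, namely $u$ and the three ratios $|d_\alpha|^2/(yv_\chi)$.

We assume normal ordering, which the global fit prefers, and $m_1\le30$\,meV, which corresponds to the cosmological bound $\sum m_i\lesssim0.12$\,eV \cite{Planck}. As inputs we take the NuFit~7.0 values (variant ATM-IC23, errors symmetrized) \cite{NuFit}
\begin{equation}
\begin{aligned}
s_{12}^2&=0.3039\pm0.0055,&\Delta m_{21}^2&=(74.51\pm0.70)\,{\rm meV}^2,\\
s_{13}^2&=0.02240\pm0.00055,\qquad&\Delta m_{31}^2&=(2514\pm15)\,{\rm meV}^2,
\end{aligned}\label{data}
\end{equation}
where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. In this subsection we use the central values and let $\theta_{23}$ vary over its $3\sigma$ range, $0.441\le s_{23}^2\le0.581$.

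Normalize $\N=U\,{\rm diag}(1,\rho_2,\rho_3)\,U^T$, where $\rho_i=\pm m_1/m_i$ and $U$ is the standard mixing matrix with $\sigma\equiv\cos\delta=\pm1$. Before the $\theta_{23}$ rotation this matrix reads
\begin{equation}
\begin{pmatrix}A&-P&-\sigma Q\\-P&X&\sigma G\\-\sigma Q&\sigma G&Y\end{pmatrix},\qquad
\begin{aligned}
A&=c_{13}^2h+s_{13}^2\rho_3,&P&=c_{13}s_{12}c_{12}(1-\rho_2),\\
X&=s_{12}^2+c_{12}^2\rho_2,&G&=s_{13}s_{12}c_{12}(1-\rho_2),\\
Y&=s_{13}^2h+c_{13}^2\rho_3,\quad&Q&=s_{13}c_{13}(h-\rho_3),
\end{aligned}\label{entries}
\end{equation}
with $h=c_{12}^2+s_{12}^2\rho_2$. Since $h\ge\cos2\theta_{12}$, we have $A>0$. Define $\tan\psi=Q/P$, $\varphi=\theta_{23}-\sigma\psi$ and $W=(P^2+Q^2)/A$. The rotation gives
\begin{equation}
\begin{gathered}
\N_{ee}=A,\qquad\N_{e\mu}=-\sqrt{AW}\cos\varphi,\qquad\N_{e\tau}=\sqrt{AW}\sin\varphi,\\
\N_{\mu\mu}=c_{23}^2X+s_{23}^2Y+\sigma G\sin2\theta_{23},\qquad\N_{\tau\tau}=X+Y-\N_{\mu\mu},\\
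2\N_{\mu\tau}=(Y-X)\sin2\theta_{23}+2\sigma G\cos2\theta_{23}.
\end{gathered}\label{elements}
\end{equation}
Eqs.~(\ref{u}) and (\ref{rules}) then imply
\begin{equation}
\N_{\mu\mu}<0,\qquad u=6+\frac{2\N_{\tau\tau}}{W\sin^2\varphi},\qquad u\,\frac{2\N_{\mu\tau}}{W}=\sin2\varphi .\label{cond}
\end{equation}
We now show that these conditions select one of the eight choices of signs. We use $0.172\le m_2/m_3\le0.535$, $41.6^\circ\le\theta_{23}\le49.7^\circ$, $\sin2\theta_{23}\ge0.986$ and $|\cos2\theta_{23}|\le0.162$.

\medskip\noindent{\it The sign of $\rho_2$.} If $\rho_2>0$, then $\N_{\mu\mu}\ge\rho_2(1-1.535\,U_{\mu3}^2)>0$, which is excluded. We therefore write $\rho_2=-\rho$, with $0<\rho<0.962$, and Eq.~(\ref{entries}) becomes
\begin{equation}
\begin{gathered}
X=0.3039-0.6961\rho,\qquad Y=0.0156-0.0068\rho+0.9776\rho_3,\qquad G=0.0688(1+\rho),\\
\tan\psi=0.3254\,\frac{0.6961-0.3039\rho-\rho_3}{1+\rho},\qquad
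W=\frac{0.2068\,(1+\rho)^2(1+\tan^2\psi)}{0.6805-0.2971\rho+0.0224\rho_3}.
\end{gathered}
\end{equation}
Here $|\rho_3|=\rho\,m_2/m_3$, and $m_2/m_3=\sqrt{r/(1-\rho^2+r\rho^2)}$ with $r=\Delta m_{21}^2/\Delta m_{31}^2$. It follows that
\begin{equation}
W\ge\frac{0.2068(1+\rho)^2}{0.6805-0.285\rho},\qquad|2G\cos2\theta_{23}|\le0.023(1+\rho).\label{bounds}
\end{equation}

\noindent{\it A lower bound on $\rho$.} We have $|\tan\psi|\le0.227$, so $28.8^\circ\le\varphi\le62.5^\circ$ and $\sin^2\varphi>0.23$. Moreover
\[
\N_{\tau\tau}>X+Y\ge0.3195-1.226\rho>-W/2 .
\]
By Eq.~(\ref{bounds}) the last step reduces to $0.453\rho^2-0.719\rho+0.321>0$, which holds for all $\rho$. Eq.~(\ref{cond}) now gives $u>0$ and hence $\N_{\mu\tau}>0$. For $\rho\le0.29$, however, $m_2/m_3\le0.18$ and $Y-X\le-0.037$, which makes $\N_{\mu\tau}$ negative. Thus $\rho>0.29$. This improves the bounds to
\begin{equation}
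|\psi|<11^\circ,\qquad\sin^2\varphi>0.259,\qquad\sin2\varphi>0.85,\qquad W>0.575 .
\end{equation}

\noindent{\it The sign of $\rho_3$.} Suppose $\rho_3<0$. Then $\N_{\tau\tau}\le\max(X,Y)+G\le0.191$, so $u<8.6$, and Eq.~(\ref{cond}) requires $2\N_{\mu\tau}/W>0.098$. For $\rho\le0.55$ we have $Y-X<0$, which gives $2\N_{\mu\tau}/W<0.063$. For $\rho>0.55$ we have $W>0.948$. The function $Y-X$ is concave in $\rho$, with a maximum below $0.045$ at $\rho=0.79$, which gives $2\N_{\mu\tau}/W<0.096$. Both cases fail, so $\rho_3>0$.

\medskip\noindent{\it An upper bound on $\rho$.} For $\rho\ge0.65$ we have $m_2/m_3\ge0.224$, $X+Y>-0.15$ and $W>1.13$, so $u>4.9$. We also have $|\tan\psi|<0.1$ and
\[
2\N_{\mu\tau}\ge0.872\rho-0.308,\qquad W\le\frac{0.209(1+\rho)^2}{0.6805-0.2971\rho}.
\]
The first bound is linear and the second is convex. Their ratio exceeds $0.22$ at $\rho=0.65$ and at $\rho=0.962$, and therefore in between. Eq.~(\ref{cond}) would give $\sin2\varphi>1$, so $\rho<0.65$.

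\medskip\noindent{\it The Dirac phase.} In the remaining interval $X>-0.149$, $Y>0$ and $G>0.088$. For $\sigma=+1$ this gives $\N_{\mu\mu}>-0.559\times0.149+0.986\times0.088>0$, which is excluded.

\medskip\noindent Every solution therefore has
\begin{equation}
\delta=\pi,\qquad\rho_2<0<\rho_3,\qquad2.6\,{\rm meV}<m_1<7.4\,{\rm meV}.\label{signs}
\end{equation}
The two signs fix the Majorana phases: $\nu_2$ has the opposite CP parity to $\nu_1$ and $\nu_3$.

\subsection{Predictions for $\theta_{23}$ and the neutrino masses}

On this branch Eq.~(\ref{rules}) is a pair of equations for $m_1$ and $\theta_{23}$, which we solve by evaluating Eq.~(\ref{elements}). For a given $\theta_{23}$ the condition $I_2=6$ determines $m_1$, and $I_1$ then takes the following values:
\begin{center}
\begin{tabular}{c|ccccc}
$s_{23}^2$&0.44&0.47&0.503&0.54&0.58\\\hline
$m_1$ [meV]&5.10&4.83&4.56&4.27&3.96\\
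$I_1$&8.62&8.34&8.00&7.57&7.03
\end{tabular}
\end{center}
The tabulated $I_1$ decreases across the allowed range and crosses 8 once. That there is no second root in the window (\ref{signs}) rests on this evaluation, and we have not proved it by inequalities.

The root is at $m_1=4.56$\,meV and $s_{23}^2=0.5027$. There $\rho_2=-0.46710$, $\rho_3=0.09057$ and
\begin{equation}
\N=\begin{pmatrix}0.54376&-0.42185&0.52141\\-0.42185&-0.06081&0.06165\\0.52141&0.06165&0.14051\end{pmatrix},\label{sol}
\end{equation}
from which one checks $I_1=8.00$ and $I_2=6.00$. The four parameters of the model are
\begin{equation}
u=6.562,\qquad|d_e|:|d_\mu|:|d_\tau|=1:4.23:1.043,\qquad\frac{|d_e|^2}{|y|v_\chi}=5.6\,{\rm meV}.\label{par}
\end{equation}

The two terms of the Majorana mass are comparable, $M_0=-1.52\,yv_\chi$. In the notation of \cite{Kadosh}, where the Dirac eigenvalues are proportional to $1+\epsilon_1+\omega^k\epsilon_2+\omega^{2k}\epsilon_3$, positive $d_\alpha$ in the ratio (\ref{par}) correspond to $|\epsilon_{2,3}|\simeq0.5\,|1+\epsilon_1|$. This is the order one IR breaking announced above, and it can come from the operator $\bar\ell_LH\Phi\nu_R$. The overall scale can be adjusted through the bulk mass of $\nu_R$. For example, $|d_e|=10$\,GeV needs $|y|v_\chi\simeq2\times10^{13}$\,GeV, which is met by $|y|=0.02$ and $\eta=10^{-3}$ for $\Lambda=10^{18}$\,GeV.

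To propagate the errors we differentiate Eq.~(\ref{elements}) at the root:
\begin{center}
\begin{tabular}{c|ccccc}
$x$&$m_1$/meV&$s_{23}^2$&$s_{12}^2$&$s_{13}^2$&$\ln\Delta m_{31}^2$\\\hline
$\partial\ln I_1/\partial x$&$-0.6926$&$-6.941$&$17.86$&$29.30$&$1.095$\\
$\partial I_2/\partial x$&$-2.823$&$-22.83$&$108.7$&$-38.1$&$2.433$
\end{tabular}
\end{center}
The first two columns have determinant $-3.78$, so the root is isolated and moves smoothly with the inputs. The dependence on $\Delta m_{21}^2$ follows from dimensional analysis. Keeping $I_1$ and $I_2$ fixed, we find
\begin{align}
{\rm d}s_{23}^2&=-6.6\,{\rm d}s_{12}^2+29\,{\rm d}s_{13}^2-0.37\,{\rm d}\ln r,\label{lin}\\
{\rm d}m_1/{\rm meV}&=92\,{\rm d}s_{12}^2-247\,{\rm d}s_{13}^2+4.4\,{\rm d}\ln\Delta m_{21}^2-2.1\,{\rm d}\ln\Delta m_{31}^2 .
\end{align}
The effective mass in neutrinoless double beta decay is $m_{\beta\beta}=|c_{13}^2(c_{12}^2m_1-s_{12}^2m_2)+s_{13}^2m_3|$. Adding the errors of Eq.~(\ref{data}) in quadrature, we obtain
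\begin{equation}
\boxed{\begin{gathered}
\delta=\pi,\qquad\sin^2\theta_{23}=0.50\pm0.04,\qquad m_1=(4.6\pm0.5)\,{\rm meV},\\
\textstyle\sum m_i=(64.7\pm0.8)\,{\rm meV},\qquad m_{\beta\beta}=(1.3\pm0.2)\,{\rm meV}.
\end{gathered}}\label{pred}
\end{equation}
The global fit gives $s_{23}^2=0.480^{+0.076}_{-0.015}$ and $\delta=(207^{+24}_{-38})^\circ$ \cite{NuFit}. The point (\ref{par}) thus places all six oscillation parameters within $1\sigma$. The mass sum is well below the bound of \cite{Planck}. It lies at the edge of the $95\%$ limit of $64$\,meV that DESI obtains within $\Lambda$CDM \cite{DESI}.

Eq.~(\ref{lin}) can also be read as a prediction for the solar angle,
\begin{equation}
\sin^2\theta_{12}\simeq0.304-0.15\left(\sin^2\theta_{23}-\tfrac12\right)+4.4\left(\sin^2\theta_{13}-0.0224\right).\label{solar}
\end{equation}
This relation takes the place of the trimaximal values $0.341$ and $0.318$.

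The vacuum and the flavor assignment were selected from a finite list with the data in hand. For instance, exchanging $\mu$ and $\tau$ in Eq.~(\ref{fields}) gives $\delta=0$ and $s_{23}^2\to1-s_{23}^2$. The real tests are therefore future measurements of $\delta$, of Eq.~(\ref{solar}) and of the mass scale.

\subsection{Corrections to the sum rules}

Higher order operators on the UV brane change $I_{1,2}$ at relative order $\eta^2$. The soft term $M_0$ can also disturb the alignment (\ref{vev}). The scalar potential cannot depend on a common rephasing of the leptons, so the new direction dependent terms involve the product $y^*M_0\sim y^2v_\chi$. For quartic couplings of order one the misalignment is $\mathcal O(y^2)$. Both effects are negligible for $\eta=10^{-3}$ and $|y|=0.02$. KK mixing also rescales the rows of the charged current matrix, by amounts that electroweak data limit to about $10^{-3}$.

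Loops that dress a single lepton line and respect $Z_3$ only change the form factors in Eq.~(\ref{bdry}), so they leave the sum rules intact. The same holds for one-loop running in the Standard Model, which acts on $m_\nu$ by a diagonal rescaling \cite{RGinv}.

We have not computed the remaining 5D loops, which connect the two lepton lines of the seesaw diagram or resolve the heavy Majorana masses. They are not included in the errors of Eq.~(\ref{pred}). By the table of derivatives, their effect would be
\begin{equation}
{\rm d}s_{23}^2=-0.75\,{\rm d}\ln I_1+1.1\,{\rm d}\ln I_2 ,
\end{equation}
so a correction of about $4\%$ to the sum rules would equal the present parametric error.

\section{The charged lepton sector -- Anomalous $Z$ couplings and cLFV}\label{clfv}

\subsection{Protection by the residual $Z_3$}

The argument leading to Eq.~(\ref{bdry}) applies equally to the charged lepton bilinears that couple to $Z$, $\gamma$ and the Higgs boson. In the absence of higher order UV operators these couplings are flavor diagonal at tree level. The protection found in \cite{Csaki,Kadosh} thus persists in the vacuum (\ref{vev}), for the full tower and for order one IR breaking.

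The Majorana mass breaks $Z_3$, but it decouples, as noted in \cite{HS1}. For $M\to\infty$ it imposes $n=0$, which is a flavor blind boundary condition. By Eq.~(\ref{bdry}), the lepton number conserving propagator of $n$ is of order $\slashed p\,\Pi/M^2$. Its effect on diagrams with momenta near the KK scale is of relative order $M_{KK}^2/M_R^2$.

Up to such terms, these diagrams conserve $Z_3$ at any loop order. They cannot induce $\mu\to e\gamma$, $\mu\to3e$ or $\mu\to e$ conversion, each of which changes the $Z_3$ charge by one unit. The decays $\tau^-\to\mu^-\mu^-e^+$ and $\tau^-\to e^-e^-\mu^+$ remain allowed \cite{Triality}. So does an electron electric dipole moment, unless the IR brane conserves CP too, which is compatible with our real vacuum.

\subsection{The impact of UV brane kinetic terms on $Z$ couplings}

The leading source of $\mu\to e$ transitions is then a UV brane term $\kappa_{\alpha\beta}\,\bar\ell_\alpha i\slashed D\ell_\beta$ \cite{HS1}. We normalize the boundary fields so that the rest of the action gives them unit kinetic terms. The off diagonal entries of $\kappa$ require an insertion of $\chi^\dagger\chi$ or $M_0^*\chi$, so
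\begin{equation}
|\kappa_{\alpha\beta}|=b_{\alpha\beta}F^2\eta^2,\qquad F^2=\frac{2c_\ell-1}{1-e^{-(2c_\ell-1)L}}\simeq0.04 .\label{kappa}
\end{equation}
Here $b_{\alpha\beta}$ is the brane coefficient in units of $1/k$, and $F$ is the UV value of the doublet zero mode. We used the bulk mass $c_\ell=0.51$ of \cite{Kadosh} and a warp factor $e^{-L}$ with $L=35$.

Kinetic mixing of the right handed singlets would need the ${\bf1}'$ or ${\bf1}''$ contraction of $\chi^\dagger\chi$. In our vacuum $\sum_i\chi_i^*\chi_{i+1}\propto-2-2+4=0$, so it is absent at this order.

Write the left handed $Z$ coupling at $\kappa=0$ as $g_{UV}+\Delta_\alpha$. Here $g_{UV}$ is the coupling of a fermion confined to the UV brane, and $\Delta_\alpha$ contains all gauge boson and KK fermion mixing. The brane term adds $\kappa$ to the kinetic matrix and $g_{UV}\kappa$ to the coupling matrix. It leaves the mass matrix $m={\rm diag}(m_\alpha)$ unchanged. The mass basis is reached with a matrix $\Omega$ such that $\Omega^\dagger(1+\kappa)\Omega=1$ and $\Omega^\dagger m^2\Omega$ is diagonal. In this basis the coupling is $g_{UV}+\Omega^\dagger\Delta\Omega$.

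Setting $\Omega=1+w$, the two conditions read, to first order and for $\alpha\ne\beta$,
\begin{equation}
w_{\alpha\beta}+w_{\beta\alpha}^*=-\kappa_{\alpha\beta},\qquad m_\alpha^2w_{\alpha\beta}+m_\beta^2w_{\beta\alpha}^*=0 .
\end{equation}
Their solution gives
\begin{equation}
\delta g_L^{\alpha\beta}=-\kappa_{\alpha\beta}\,\frac{m_\beta^2\Delta_\alpha-m_\alpha^2\Delta_\beta}{m_\beta^2-m_\alpha^2},\qquad\delta g_L^{e\mu}\simeq-\kappa_{e\mu}\Delta_e .\label{dg}
\end{equation}
The accompanying right handed rotation is smaller by a factor $m_e/m_\mu$. Taking $|\Delta_e|\lesssim10^{-3}$, the size tolerated by $Z$ pole data, we estimate
\begin{equation}
|\delta g_L^{e\mu}|\lesssim4\times10^{-11}\;b_{e\mu}\left(\frac{\eta}{10^{-3}}\right)^2 .\label{dgnum}
\end{equation}

For $\eta=10^{-3}$ and $b_{e\mu}\sim1$, the $Z$ mediated rates are more than six orders of magnitude below those implied by the cross-brane estimate $9\times10^{-8}$ of \cite{Kadosh}. Mu3e, Mu2e and COMET aim to gain about four orders \cite{DiLecce}. In the brane localized model of \cite{Kadosh}, $\chi$ is neutral and $\eta^2$ in Eq.~(\ref{kappa}) is replaced by $\eta\simeq0.1$. The same estimate then reaches $4\times10^{-6}\,b_{e\mu}$, and $\eta$ cannot be lowered without losing $\theta_{13}$. Here $\eta$ does not appear in Eq.~(\ref{rules}), so it is free.

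\section{Conclusions}\label{concl}

We have shown that a warped A$_4$ model can produce $\theta_{13}$ without cross-brane interactions and without higher order operators on the UV brane. The vacuum $\langle\chi\rangle\propto(2,-1,2)$ is a global minimum of the UV potential for an open set of couplings. It leads to the two sum rules of Eq.~(\ref{rules}), which at tree level are independent of the bulk masses, of KK mixing and of every coupling on the IR brane. The $Z_2$ preserving vacuum, with the operators it needs for $\theta_{13}$, has no relation of this kind.

With a CP conserving UV brane the neutrino sector has four real parameters and agrees with all six oscillation parameters within $1\sigma$. Its predictions are collected in Eq.~(\ref{pred}). This version would be excluded by CP violation in oscillations, by a departure from Eq.~(\ref{solar}), or, for normal ordering, by a neutrinoless double beta decay signal above a few meV. The size of $\theta_{13}$ is no longer tied to cLFV, since the residual $Z\mu e$ coupling scales as $v_\chi^2/\Lambda^2$.

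Several questions remain open. We assumed normal ordering, did not solve the sum rules for complex $u$, and did not compute the 5D loops that violate them. A small $v_\chi/\Lambda$ requires a light scalar on the UV brane, which we have not explained. Finally, without cross-brane operators quark mixing needs a different origin from the one proposed in \cite{KP}.

\end{document}
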